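\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{notation}{Notation}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}
\newcommand{\sbr}{\mathfrak{Br}}
\newcommand{\gmx}{G\backslash X}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Averaging and equivariant Brauer groups]{Averaging identifies the
equivariant Brauer groups of commuting free and proper actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kumjian, Raeburn and Williams that
$\Br_H(\gmx)\cong\Br_G(X/H)$ for commuting free and proper actions, including
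their formula for the isomorphism and the Morita equivalence of the crossed
products. No imprimitivity theorem is assumed: the one we need is deduced from
a single convolution identity.
\end{abstract}

\maketitle

Green's symmetric imprimitivity theorem \cite{rieffel82} starts from commuting
free and proper actions of two groups $G$ and $H$ on a space $X$, and produces a
Morita equivalence between $C_0(\gmx)\rtimes H$ and $C_0(X/H)\rtimes G$. Raeburn
\cite{raeburn} and Kasparov \cite{kasparov} later allowed noncommutative
coefficients, and Kumjian, Raeburn and Williams \cite{krw} showed that Green's
two systems are the identity elements of two isomorphic equivariant Brauer
groups. Here we prove the theorem of \cite{krw} directly, by averaging sections
over orbits.

Throughout, spaces and groups are second countable, locally compact and
Hausdorff, actions on $C^*$-algebras are strongly continuous, and crossed
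products are full. For a $\Gamma$-space $Y$, let $\sbr_\Gamma(Y)$ be the class
of pairs $(A,\alpha)$ consisting of a separable continuous-trace algebra with
spectrum $Y$ and an action of $\Gamma$ which induces the given one on $Y$. Two
pairs are equivalent if they are equivariantly Morita equivalent over $Y$. The
classes form the group $\Br_\Gamma(Y)$ of \cite{ckrw}, whose product comes from
$\otimes_{C(Y)}$ with the diagonal action.

\begin{notation}
We treat a right $H$-space as a left one via $h\cdot x=x\cdot h^{-1}$.
Translation of functions is written $\tau_s(f)(x)=f(s^{-1}\cdot x)$ and
$\sigma_h(f)(x)=f(x\cdot h)$. Given an action $\beta$ of $H$ on $B$, the algebra
$\Ind_H^X(B,\beta)$ consists of the continuous $F:X\to B$ for which
$\beta_h(F(x\cdot h))=F(x)$ and $x\cdot H\mapsto\|F(x)\|$ vanishes at infinity.
\end{notation}

The result to be proved is \cite[Theorem~1]{krw}.

\begin{thm}\label{thm:main}
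Let $G$ act on the left of $X$ and $H$ on the right, and assume that the two
actions commute and that each is free and proper. There is a group isomorphism
$\Theta:\Br_H(\gmx)\to\Br_G(X/H)$ with the following properties.
\begin{enumerate}
\item Whenever $\Theta[B,\beta]=[A,\alpha]$, the algebras $A\rtimes_\alpha G$
and $B\rtimes_\beta H$ are Morita equivalent.
\item Let $\pi_{G\cdot x}$ be the irreducible representation of $B$ at the point
$G\cdot x$, and let $J$ be the ideal of those $F\in\Ind_H^X(B,\beta)$ with
$\pi_{G\cdot x}(F(x))=0$ for every $x\in X$. Then
$(\Ind_H^X(B,\beta)/J,\tau\otimes\id)$ lies in $\sbr_G(X/H)$ and represents
$\Theta[B,\beta]$.
\end{enumerate}
\end{thm}

As in \cite{krw}, which adapts an idea from \cite{cmw}, we compare both groups
with $\Br_{G\times H}(X)$ by pulling back to $X$. In \cite{krw} the pull-back is
inverted by a crossed product; that argument needs Green's equivalence
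\cite{green}, the Stone--von Neumann theorem, the structure theory of
\cite{rr,rw85}, and, for (2), an analysis of induced representations. The
isomorphism was subsequently extended to groupoids using bundles \cite{kmrw},
and to Brauer semigroups \cite{hrw,bg}. The closest argument to ours is that of
Brown and Goehle \cite{bg}, who follow the outline of \cite{hrw} and invert the
pull-back by a generalized fixed-point algebra. We do the same, and our
Lemma~\ref{lem:average} is a form of a known averaging lemma (compare
\cite{rw85}, \cite[\S3]{bg} and \cite[\S2]{ee}).

The main saving is in the Morita equivalence of the fixed-point algebra with the
full crossed product (Proposition~\ref{prop:morita}). This equivalence and the
bimodule which implements it are known \cite{green,kasparov,rieffel90}. The
standard proofs of such results manufacture an approximate identity out of inner
products \cite{rieffel82,raeburn}, or obtain the reduced crossed product from the
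theory of proper actions and then appeal to amenability \cite{bg}. We replace
these steps by the identity \eqref{eq:sandwich} below. It is modelled on the
compression used by von Neumann \cite{vn} to prove uniqueness of the
Schr\"odinger representation; we have not seen it used in the present setting.

\begin{notation}
A \emph{section algebra} over $Y$, with fibres the $C^*$-algebras $A_y$, is a
$C^*$-subalgebra $A$ of $\prod_y A_y$ which is stable under multiplication by
$C_0(Y)$, maps onto every $A_y$, and has $y\mapsto\|a(y)\|$ in $C_0(Y)$ for all
$a\in A$. An action $\alpha$ on $A$ \emph{covers} an action on $Y$ if
$\alpha_s(fa)=\tau_s(f)\alpha_s(a)$. In that case $\alpha_s$ is given by
isomorphisms $A_{s^{-1}\cdot y}\to A_y$, through which it acts on arbitrary
sections.
\end{notation}

We take for granted four general facts, none of which concerns proper actions.

\begin{itemize}
\item[(A)] A $C_0(Y)$-submodule of a section algebra is dense if its values are
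dense in each fibre. (This is a partition of unity argument
\cite[Proposition~C.24]{williams}.) In particular, nested section algebras with
the same fibres are equal.

\item[(B)] The continuous-trace algebras with spectrum $Y$ are the section
algebras whose fibres are elementary and which satisfy Fell's condition: near
each point, some element takes rank-one projections as values. An action induces
a given action on the spectrum exactly when it covers it. The algebra
$A\otimes_{C(Y)}A'$ has fibres $A_y\otimes A'_y$, and is densely spanned by the
sections $y\mapsto a(y)\otimes a'(y)$. (See \cite[\S10.5]{dixmier} and
\cite{ckrw,rw98}.)

\item[(C)] Two members of $\sbr_\Gamma(Y)$ are equivalent if and only if they
embed, equivariantly and $C_0(Y)$-linearly, as hereditary subalgebras of a third.
(Given an equivalence, take its linking algebra \cite{combes,rw98}. Conversely,
such a subalgebra $B\subset M$ has nonzero fibres $B_y\subset M_y$, so it is full
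because each $M_y$ is simple, and $\overline{BM}$ is an equivalence over $Y$.)

\item[(D)] A covariant representation on a Hilbert module integrates to the
crossed product, and commuting actions satisfy
$D\rtimes(G\times H)\cong(D\rtimes G)\rtimes H$
\cite[Propositions~2.39 and~3.11]{williams}. Equivariantly Morita equivalent
systems have Morita equivalent crossed products \cite{combes,cmw}.
\end{itemize}

Until the proof of Theorem~\ref{thm:main}, the actions of $G$ and $H$ on $X$
commute, but only that of $G$ is assumed free and proper. We write
$p:X\to\gmx$ for the orbit map, which is open. The assumption on $G$ says that
\begin{equation}\label{eq:embed}
(s,x)\mapsto(x,s^{-1}\cdot x)\quad\text{embeds $G\times X$ as a closed subset of
$X\times X$.}
\end{equation}
In particular, $S(K,L)=\{s\in G:K\cap s\cdot L\ne\emptyset\}$ is compact for
compact $K,L\subset X$.

Let $D$ be a section algebra over $X$, with commuting actions $\alpha$ of $G$ and
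$\gamma$ of $H$ which cover the actions on $X$. For compact $L\subset X$, let
$D_L$ be the set of elements of $D$ vanishing off $L$, and put
$D_c=\bigcup_LD_L$. Let $D^G$ be the set of bounded $\alpha$-invariant sections
$m$ such that
\[
fm\in D\text{ for all }f\in C_c(X),\qquad
G\cdot x\mapsto\|m(x)\|\text{ vanishes at infinity on }\gmx.
\]
Since $G$ acts freely, $\alpha$ identifies the fibres $D_x$ along each orbit
without ambiguity, so we can also regard $m$ as a section over $\gmx$. Note that
$D_LD^G\subset D_L$.

\begin{lem}\label{lem:average}
The set $D^G$ is a section algebra over $\gmx$ with fibre $D_x$ at $p(x)$, and
$\gamma$ gives an action on it which covers that of $H$ on $\gmx$. The formula
\[
\Av(a)(x)=\int_G\alpha_s(a)(x)\,ds
\]
defines a linear map $\Av:D_c\to D^G$ which has dense range and is bounded on
each $D_L$.
\end{lem}

\begin{proof}
Let $m,n\in D^G$ and $f\in C_c(X)$. If $g\in C_c(X)$ is $1$ on $\supp f$, then
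$fmn=(fm)(gn)\in D$. It follows that $D^G$ is a $C^*$-algebra, and it is clearly
stable under $C_0(\gmx)$. Its elements agree locally with elements of $D$, so
their norm functions are continuous on $X$, and hence on $\gmx$.

Let $a\in D_L$. Then $\Av(a)$ is invariant and vanishes off $G\cdot L$. On $L$,
and therefore everywhere, its norm is at most $\|a\|$ times the measure of
$S(L,L)$. For $f\in C_c(X)$ we have
$f\Av(a)=\int_{S(\supp f,L)}f\alpha_s(a)\,ds\in D$. Thus $\Av(a)\in D^G$.

Now fix $x\in X$ and $a\in D$. By \eqref{eq:embed} and Tietze's theorem, every
$k\in C_c(G)$ has the form $k(s)=f(s^{-1}\cdot x)$ with $f\in C_c(X)$, and then
\[
\Av(fa)(x)=\int_Gk(s)\,\alpha_s(a)(x)\,ds .
\]
This is close to $a(x)$ when $k\ge0$ has integral $1$ and is supported near the
identity. So the values of $\Av(D_c)$ are dense in $D_x$, and the evaluation
homomorphism $D^G\to D_x$ is onto. Since $\Av(D_c)$ is a $C_0(\gmx)$-submodule,
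it is dense by (A).

Finally, $\gamma_h$ preserves $D^G$ and covers the action on $\gmx$. Strong
continuity holds on the dense set $\Av(D_c)$, because
$\gamma_h(\Av(a))=\Av(\gamma_h(a))$ and, locally in $h$, the elements
$\gamma_h(a)$ stay in a single $D_L$.
\end{proof}

\begin{prop}\label{prop:morita}
The systems $(D\rtimes_\alpha G,\gamma\rtimes\id)$ and $(D^G,\gamma)$ are
$H$-equivariantly Morita equivalent. Consequently $D\rtimes(G\times H)$ is Morita
equivalent to $D^G\rtimes_\gamma H$.
\end{prop}

\begin{remark}
The idea is that $D\rtimes_\alpha G$ is densely spanned by functions $[\xi,\eta]$
which multiply like rank-one operators. Compressing an arbitrary element between
two of them gives a function which depends only on a matrix coefficient of that
element. So no element can be lost in the natural representation, and we never
have to compare norms or check that $[\xi,\xi]$ is positive.
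\end{remark}

\begin{proof}[Proof of Proposition~\ref{prop:morita}]
Make $D_c$ a right $D^G$-module by pointwise multiplication, and put
$\ip\xi\eta=\Av(\xi^*\eta)$. This is an inner product, as one sees pointwise.
Let $E$ be the completion. By Lemma~\ref{lem:average}, each inclusion $D_L\to E$
is bounded, and $E$ is full because $D_c$ is spanned by the elements $\xi^*\xi$.

Let $\Delta$ be the modular function of $G$, so that
$\Av(\alpha_s(a))=\Delta(s)^{-1}\Av(a)$. Left multiplication by $a\in D$ extends
to an adjointable operator on $E$, since $\xi^*a^*a\xi\le\|a\|^2\xi^*\xi$, and
$U_s\xi=\Delta(s)^{1/2}\alpha_s(\xi)$ extends to a unitary. These form a
covariant pair; nondegeneracy and strong continuity follow from the boundedness
of $D_L\to E$. Let $\rho:D\rtimes_\alpha G\to\mathcal L(E)$ be the integrated
form. We claim that $\rho$ is an isomorphism onto $\mathcal K(E)$.

For $\xi,\eta\in D_c$, define $[\xi,\eta]\in C_c(G,D)$ by
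\[
[\xi,\eta](s)=\Delta(s)^{-1/2}\,\xi\,\alpha_s(\eta^*);
\]
its support lies in $S(\supp\xi,\supp\eta)$. For $\zeta,\omega\in D_c$ we have
\begin{align}
\rho([\xi,\eta])\zeta&=\int_G\xi\,\alpha_t(\eta^*\zeta)\,dt=\xi\ip\eta\zeta,
\label{eq:rankone}\\
\bigl([\xi,\eta]*[\zeta,\omega]\bigr)(s)
&=\Delta(s)^{-1/2}\int_G\xi\,\alpha_t(\eta^*\zeta)\,\alpha_s(\omega^*)\,dt
=[\xi\ip\eta\zeta,\omega](s).\label{eq:product}
\end{align}
(The integrals converge in $D_{\supp\xi}$, so they can be computed pointwise.)

The functions $[\xi,\eta]$ span a dense subspace of $L^1(G,D)$. To see this, take
$k\in C_c(G)$, $f\in C_c(X)$ and $a,b\in D$. By \eqref{eq:embed} and Tietze's
theorem there is $\Phi\in C_c(X\times X)$ with
$\Phi(x,s^{-1}\cdot x)=\Delta(s)^{1/2}k(s)f(x)$. Approximate $\Phi$ uniformly by
finite sums $\sum f_i\otimes\bar g_i$, with all $f_i,g_i\in C_c(X)$ supported in
one compact set $L$. The sums $\sum[f_ia,g_ib]$ are then supported in $S(L,L)$,
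and converge uniformly to $s\mapsto k(s)fa\,\alpha_s(b^*)$. Letting $b$ run
through an approximate identity of $D$, we obtain the functions
$s\mapsto k(s)fa$, and these span a dense subspace.

In view of \eqref{eq:rankone}, the range of $\rho$ is therefore $\mathcal K(E)$.
For injectivity, fix $\xi,\eta,\zeta,\omega\in D_c$. We assert that
\begin{equation}\label{eq:sandwich}
[\xi,\eta]\,d\,[\zeta,\omega]=\bigl[\,\xi\ip{\eta}{\rho(d)\zeta},\,\omega\,\bigr]
\qquad\text{for all }d\in D\rtimes_\alpha G.
\end{equation}
When $d=[\lambda,\mu]$, both sides equal
$[\xi\ip\eta\lambda\ip\mu\zeta,\omega]$ by \eqref{eq:rankone} and
\eqref{eq:product}. Both sides are also linear and continuous in $d$. For the
right side this is because $\xi m$ is supported in $\supp\xi$ for every
$m\in D^G$, so that
\[
\|[\xi m,\omega]\|_{L^1}\le
\|\xi\|_\infty\,\|m\|\,\|\omega\|_\infty
\int_{S(\supp\xi,\supp\omega)}\Delta(s)^{-1/2}\,ds .
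\]
Thus \eqref{eq:sandwich} follows by density. If $\rho(d)=0$, then
\eqref{eq:sandwich} and density give
$(D\rtimes_\alpha G)\,d\,(D\rtimes_\alpha G)=0$, whence $d=0$. This proves the
claim.

So $E$ is an imprimitivity bimodule between $D\rtimes_\alpha G$ and $D^G$, with
left inner product extending $[\,\cdot\,,\cdot\,]$. Since $\gamma$ commutes with
$\alpha$,
\[
\ip{\gamma_h\xi}{\gamma_h\eta}=\gamma_h\bigl(\ip\xi\eta\bigr)
\quad\text{and}\quad
[\gamma_h\xi,\gamma_h\eta]=(\gamma\rtimes\id)_h\bigl([\xi,\eta]\bigr).
\]
Hence $\gamma$ extends to an action on $E$, strongly continuous for the same
reason as $U$, which makes the equivalence equivariant. The last assertion now
follows from (D).
\end{proof}

Next we go in the opposite direction. Given $(B,\beta)\in\sbr_H(\gmx)$, define a
homomorphism $\kappa$ from $C_0(X,B)$ to $\prod_xB_{p(x)}$ by
\[
\kappa(F)(x)=F(x)\bigl(p(x)\bigr),
\]
and let $p^*B$ be its range. The function $x\mapsto\|\kappa(F)(x)\|$ is
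continuous at each $x_0$, since it differs from the continuous function
$x\mapsto\|F(x_0)(p(x))\|$ by at most $\|F(x)-F(x_0)\|$. So $p^*B$ is a
separable section algebra over $X$ with fibres $B_{p(x)}$, densely spanned by the
sections $f\cdot(b\circ p)$ with $f\in C_c(X)$ and $b\in B$. It inherits Fell's
condition from $B$. Because $\beta$ covers the action on $\gmx$, the action
$((s,h)\cdot F)(x)=\beta_h(F(s^{-1}\cdot x\cdot h))$ of $G\times H$ preserves
$\ker\kappa$. It therefore passes to $p^*B$, where it is given by
\begin{equation}\label{eq:action}
(s,h)\cdot\bigl(f\cdot(b\circ p)\bigr)=\tau_s\sigma_h(f)\cdot(\beta_h(b)\circ p).
\end{equation}
With this action, $p^*B\in\sbr_{G\times H}(X)$.

\begin{prop}\label{prop:descent}
The assignment $B\mapsto p^*B$ induces a group isomorphism of $\Br_H(\gmx)$ onto
$\Br_{G\times H}(X)$, whose inverse is induced by $D\mapsto D^G$. Moreover,
$(p^*B)^G=B$ as $H$-algebras.
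\end{prop}

\begin{proof}
Let $D\in\sbr_{G\times H}(X)$. By Lemma~\ref{lem:average}, $D^G$ has elementary
fibres, and it is separable because $X$ is $\sigma$-compact. To check Fell's
condition at $p(x)$, choose $e\in D$ whose values near $x$ are rank-one
projections, and a self-adjoint $m\in D^G$ with $m(x)=e(x)$. Let
$\chi:\mathbb R\to[0,1]$ be continuous, equal to $0$ on $(-\infty,1/4]$ and to
$1$ on $[3/4,\infty)$. For $y$ near $x$ we have $\|m(y)-e(y)\|<1/4$. Then
$\chi(m)(y)$ is a projection within $1/2$ of $e(y)$, and so has rank one. As $p$
is open, $D^G\in\sbr_H(\gmx)$.

The two constructions are mutually inverse. Indeed, $b\mapsto b\circ p$ includes
$B$ in $(p^*B)^G$, and $p^*(D^G)$, being densely spanned by the sections $fm$
with $f\in C_c(X)$ and $m\in D^G$, is contained in $D$. In each case the two
algebras have the same fibres, so they are equal by (A). The actions agree by
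\eqref{eq:action}.

Both constructions preserve invariant hereditary inclusions. If $B\subset M$ is
hereditary, then so is $p^*B\subset p^*M$, as one sees on the spanning sections.
Suppose that $D\subset N$ is hereditary, and let $m,m'\in D^G$, $n\in N^G$ and
$f\in C_c(X)$. With $g\in C_c(X)$ equal to $1$ on $\supp f$, we get
$fmnm'=(fm)(gn)(gm')\in D$, and so $mnm'\in D^G$. By (C), the constructions
induce mutually inverse maps on equivalence classes.

Lastly, $p^*(B\otimes_{C(\gmx)}B')$ and $p^*B\otimes_{C(X)}p^*B'$ have the same
fibres, and both are densely spanned by the sections
$x\mapsto f(x)\,b(p(x))\otimes b'(p(x))$, on which the actions agree. So $p^*$ is
multiplicative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Now $H$ also acts freely and properly, so everything above holds with $G$ and $H$
interchanged. Applying Proposition~\ref{prop:descent} once for each group gives
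an isomorphism
\[
\Theta:\Br_H(\gmx)\to\Br_{G\times H}(X)\to\Br_G(X/H),\qquad
\Theta[B,\beta]=\bigl[(p^*B)^H\bigr].
\]
Put $D=p^*B$. If $(A,\alpha)$ represents $\Theta[B,\beta]$, then
Proposition~\ref{prop:morita}, used twice, and (D) give Morita equivalences
\[
B\rtimes_\beta H=D^G\rtimes H\sim D\rtimes(G\times H)\sim D^H\rtimes G
\sim A\rtimes_\alpha G.
\]
This is (1).

For (2), view $C_0(X,B)$ as a section algebra with constant fibre $B$. By
definition, $C_0(X,B)^H=\Ind_H^X(B,\beta)$. Since $\kappa$ is
$C_0(X)$-linear, equivariant and contractive on fibres, the formula which defines
it also gives a $C_0(X/H)$-linear homomorphism $\Ind_H^X(B,\beta)\to D^H$. This
homomorphism has kernel $J$, and carries $\tau\otimes\id$ to the action of $G$ on
$D^H$. By Lemma~\ref{lem:average}, evaluation at $x$ maps $\Ind_H^X(B,\beta)$
onto $B$, so the range maps onto each fibre $B_{p(x)}$ of $D^H$. The range is
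closed, and hence is all of $D^H$ by (A).
\end{proof}

Proposition~\ref{prop:morita} makes no use of the continuous-trace hypothesis, so
we end by recording that the same argument proves the symmetric imprimitivity
theorem of \cite{raeburn,kasparov}. Green's theorem is the case $B=\mathbb C$.

\begin{cor}
Let $X$, $G$ and $H$ be as in Theorem~\ref{thm:main}, and let $B$ be any
$C^*$-algebra with commuting actions of $G$ and $H$. Give $C_0(X,B)$ the diagonal
actions. Then $C_0(X,B)^G\rtimes H$ and $C_0(X,B)^H\rtimes G$ are Morita
equivalent.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:morita}, each is Morita equivalent to
$C_0(X,B)\rtimes(G\times H)$.
\end{proof}

\end{document}
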